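\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ex}{ex}

\title{Uniqueness in the inverse spectral problem\\ for the indefinite cubic string}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

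\begin{abstract}
The cubic string $-\phi'''=zm\phi$ is the spectral problem behind the Degasperis--Procesi equation, and wave breaking occurs in the regime where $m$ takes both signs. The spectrum is then complex in general, and neither total positivity nor selfadjoint theory applies. We prove that the Weyl functions nevertheless determine $m$ among all real locally integrable functions. Nothing is assumed about smoothness, about the set where $m$ changes sign, or about the behaviour at the far end of the string. For finite signed measures the Weyl functions always determine the absolutely continuous part. They determine the whole measure if, for example, that part has full support or the singular part consists of finitely many point masses. The proof rests on a convexity property of solutions for imaginary $z$ and on a rigidity theorem for subharmonic limits of transition matrices.
\end{abstract}

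\section{Introduction}

The subject of this paper is the recovery of the coefficient $m$ in the third order equation
\begin{equation}\label{eq:string}
 -\phi'''(x)=z\,m(x)\,\phi(x),\qquad a<x<b,
\end{equation}
from spectral data, when $m$ is real but may change sign. We call \eqref{eq:string} the \emph{indefinite cubic string}. The main case is that of an arbitrary real locally integrable function $m$, although measures are allowed throughout. Let us first recall how the equation arises and why the sign of $m$ matters.

The equation
\begin{equation}\label{eq:DP}
 m_t+m_xu+3mu_x=0
\end{equation}
is the Degasperis--Procesi (DP) equation \cite{DP,DHH} if $m=u-u_{xx}$, and its high-frequency limit, the derivative Burgers equation, if $m=u_{xx}$. Both are isospectral deformations of a cubic string. Lundmark and Szmigielski \cite{LS03,LS05} solved the inverse problem with the Dirichlet-like boundary conditions that belong to the DP equation. Kohlenberg, Lundmark and Szmigielski \cite{KLS} did the same with the Neumann-like conditions that belong to the derivative Burgers equation. In these papers $m$ is a finite sum of positive point masses. Positivity makes the problem oscillatory in the sense of Gantmacher and Krein, so that the spectrum is real and simple. The survey \cite{LS22} describes later developments.

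Positivity also excludes one of the most interesting features of \eqref{eq:DP}. Smooth DP solutions with momentum $m$ of one sign exist for all time, whereas a change of sign can make the wave break \cite{LY}. The corresponding spectral problem has been studied for finitely many point masses by Szmigielski and Zhou \cite{SZ1,SZ2}. They found complex eigenvalues, multiple eigenvalues and \emph{anti-resonances} $\lambda_i+\lambda_j=0$, and they related the signs of the masses to the real parts of the eigenvalues.

It is instructive to compare with the ordinary string $-\phi''=zm\phi$, which plays the same role for the Camassa--Holm equation:
\begin{center}
\begin{tabular}{c|c|c}
 & $m\ge0$ & $m$ of both signs\\ \hline
\textit{String} & Krein \cite{KK} & \cite{BBW,ET,EK}\\ \hline
\textit{Cubic string} & point masses \cite{LS05,KLS} & point masses \cite{SZ1,SZ2}\\
\end{tabular}
\end{center}
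The upper right corner is due to Bennewitz, Brown and Weikard, to Eckhardt and Teschl, and in its final form to Eckhardt and Kostenko. It depends on the positivity of $-\partial_x^2$. This makes the problem selfadjoint in the norm $\int|\phi'|^2$ for any real $m$, and gives access to tools such as the ordering theorem of de Branges \cite{dB}. The operator $\partial_x^3$ provides no such norm. The general inverse theory of higher order operators, by the method of spectral mappings (Yurko \cite{Yu}, and Bondarenko \cite{Bo} for third order with distributional lower order terms), needs no selfadjointness. But it uses asymptotic formulas for solutions with bounded relative error, and these fail for a weight that is merely integrable. We know of no earlier uniqueness theorem for \eqref{eq:string} that permits an arbitrary set of sign changes.

Our main result, Theorem~\ref{thm:main}, is the following. \emph{Two real locally integrable weights with the same Weyl functions are equal. Two finite real measures on a bounded interval with the same Weyl functions have the same absolutely continuous part, and they are equal if one of them has only finitely many points of its support in each gap of the support of that part.} In particular, the scattering data of the DP equation determine a compactly supported integrable momentum of arbitrary sign. We do not settle uniqueness for all singular measures, and we do not characterize the possible spectral data.

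Section~\ref{sec:DP} recalls how the spectral data come out of the DP equation. In Section~\ref{sec:forward} we show that for imaginary $z$ a distinguished family of solutions has $|\phi|^{1/2}$ convex, whatever the sign of $m$. This produces Weyl functions for every real measure, together with their asymptotics. The inverse problem is treated in Section~\ref{sec:inverse}, where a blow-up argument at Lebesgue points of $m$ takes the place of the ordering theorem. The standard facts about subharmonic functions that we quote are listed in Appendix~\ref{app:sub}, and a lemma from linear algebra is proved in Appendix~\ref{app:lin}.

\section{The Degasperis--Procesi equation}\label{sec:DP}

The material in this section is taken from \cite{DHH,LS05,SZ1}. Let $u$ be a smooth decaying solution of the DP equation whose momentum $m=u-u_{xx}$ has compact support. This property persists in time, since \eqref{eq:DP} is a transport equation. The Lax pair is
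\begin{equation}\label{eq:Lax}
 (\partial_x-\partial_x^3)f=zmf,\qquad
 f_t=\bigl[z^{-1}(1-\partial_x^2)+u_x-u\partial_x\bigr]f .
\end{equation}
The solution that equals $e^x$ to the left of the support has the form
\[
 f=\cA(z)e^x+\cB(z)+\cC(z)e^{-x}
\]
to the right of it. In that region $u=M_+e^{-x}$ with $M_+=\frac12\int e^xm\,dx$, so the second equation in \eqref{eq:Lax} gives
\[
 \dot\cA=0,\qquad \dot\cB=\cB/z-2M_+\cA,\qquad \dot\cC=-M_+\cB .
\]
Hence the zeros $\lambda_j$ of $\cA$ are constants of motion, and
\begin{equation}\label{eq:evol}
 \cB(\lambda_j;t)=\cB(\lambda_j;0)\,e^{t/\lambda_j}.
\end{equation}
The sign of $m$ plays no part in this computation. But \eqref{eq:evol} describes the solution only if the data determine $m$.

The substitution $y=\tanh(x/2)$, $f=2\phi/(1-y^2)$ turns the first equation in \eqref{eq:Lax} into a cubic string on $-1<y<1$ with weight $8m/(1-y^2)^3$. Near $y=-1$ we have $\phi=(1+y)^2/2$, and
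\begin{equation}\label{eq:ABC}
 \phi(1)=2\cA,\qquad \phi'(1)=2\cA-\cB,\qquad \phi''(1)=\cA-\cB+\cC .
\end{equation}
For the derivative Burgers equation no substitution is needed: the string lives on the line, and $\phi=1$ to the left of the support \cite{KLS}. In both cases the data are the Cauchy data at the right end of one distinguished solution. The next section treats the two cases together.

\section{The forward spectral problem}\label{sec:forward}

Fix $-\infty\le a<b<\infty$. A \emph{string} is a real measure $m$ on $(a,b)$ whose total variation $|m|$ is finite on $(x,b)$ for every $x>a$. It is \emph{regular} if $|m|$ is finite and has bounded support. We denote by $\rho$ the density of the absolutely continuous part of $m$, and put
\[
 X(x)=\int_x^b|\rho(t)|^{1/3}\,dt,\qquad a\le x\le b .
\]
The value $X(a)$ may be infinite. With $\Phi=(\phi,\phi',\phi'')^t$ and $\phi''$ right-continuous, equation \eqref{eq:string} means
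\[
 d\Phi=(N\,dx-zF\,dm)\Phi,\qquad
 N=\begin{pmatrix}0&1&0\\0&0&1\\0&0&0\end{pmatrix},\quad
 F=\begin{pmatrix}0&0&0\\0&0&0\\1&0&0\end{pmatrix}.
\]
The transition matrix is defined by $\Phi(x)=S(x,x';z)\Phi(x')$. It is entire in $z$, is real for real $z$, has determinant $1$, and equals $e^{(x-x')N}$ at $z=0$. All norms are Euclidean, and $e_1,e_2,e_3$ is the standard basis. Let $D_k=\diag(1,k,k^2)$. Gronwall's inequality for $D_k^{-1}\Phi$ gives
\begin{equation}\label{eq:growth}
 0\le\log\|S(x,x';z)\|\le\bigl(|I|+|m|(I)\bigr)k+2\log k,\qquad k=\max(1,|z|^{1/3}),
\end{equation}
where $I$ is the closed interval between $x$ and $x'$. As in \cite{LS05,KLS},
\begin{equation}\label{eq:J}
 S(-z)^tJS(z)=J,\qquad J=\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix},
\end{equation}
because $JN$ is antisymmetric and $JF$ is symmetric. In particular $\|S(z)^{-1}\|=\|S(-z)\|$. For imaginary $z$, equation \eqref{eq:J} says that the Hermitian form
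\[
 [\Phi,\Psi]=\phi\,\overline{\psi''}-\phi'\,\overline{\psi'}+\phi''\,\overline{\psi}
\]
is independent of $x$ for any two solutions. We call a solution \emph{null} if $[\Phi,\Phi]=0$. The form has signature $(1,2)$, so two independent null vectors are never orthogonal. Where $\phi\ne0$ we write $p=\phi'/\phi$ and $q=\phi''/\phi$; the null condition then reads $2\re q=|p|^2$.

The next lemma is the only source of positivity in the paper. Its first formula is a stationary version of the identity behind Kato's smoothing effect for the Korteweg--de Vries equation \cite{Ka}.

\begin{lemma}\label{lem:convex}
Let $z$ be imaginary. Every solution satisfies
\begin{equation}\label{eq:kato}
 (|\phi|^2)''=3|\phi'|^2+[\Phi,\Phi].
\end{equation}
If $\phi$ is null, then $|\phi|^{1/2}$ is convex. If in addition $z\neq0$, and $|\phi|^{1/2}$ is positive and affine on an open interval, then $m=0$ on that interval.
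\end{lemma}

\begin{proof}
Equation \eqref{eq:kato} is a direct computation. Let $\phi$ be null and $w=|\phi|^{1/2}$. Where $w>0$ we have $2w'/w=\re p$ and $p'=q-p^2$, and therefore
\[
 w''=\tfrac34(\im p)^2\,w .
\]
A continuous nonnegative function that is locally convex where it is positive is convex. If $w$ is positive and affine, then $\arg\phi$ is constant. So $\phi$ is a quadratic polynomial without zeros, and $zm\phi=0$ gives $m=0$.
\end{proof}

\begin{definition}
For imaginary $z$, a \emph{Weyl solution} is a nontrivial null solution such that $|\phi|$ is nondecreasing on $(a,b]$ and, if $a$ is finite, $\phi(x)\to0$ as $x\to a$.
\end{definition}

\begin{theorem}\label{thm:weyl}
For every string and every imaginary $z$ there is a Weyl solution. It is unique up to a constant factor and has no zeros in $(a,b]$.
\end{theorem}

\begin{proof}
For $a<c<b$ take the solution with $\Phi(c)$ proportional to $e_3$ and $\|\Phi(b)\|=1$. It is null. By Lemma~\ref{lem:convex}, $|\phi|$ is nondecreasing on $[c,b]$ and $|\phi(x)|\le(x-c)^2/(b-c)^2$ there. A subsequential limit as $c\to a$ is a Weyl solution. A zero at $x$ would make a Weyl solution vanish on $(a,x]$, hence everywhere.

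If there were two independent Weyl solutions, some linear combination $f$ of them would have a positive value $\delta$ of the form. Then $(|f|^2)''\ge\delta$ by \eqref{eq:kato}. If $a=-\infty$, this contradicts the boundedness of $f$. If $a$ is finite, it gives $|f|^2\ge\delta(x-a)^2/2$, whereas $f=O((x-a)^2)$ by Lemma~\ref{lem:convex}.
\end{proof}

From now on $\phi(x,z)$ denotes the Weyl solution, and $p$, $q$ refer to it. Note that $\re p\ge0$.

\begin{definition}
The \emph{Weyl functions} of the string are
\[
 W(z)=\frac{\phi'(b,z)}{\phi(b,z)},\qquad Z(z)=\frac{\phi''(b,z)}{\phi(b,z)},\qquad z\in i\R .
\]
\end{definition}

For a regular string, Lemma~\ref{lem:convex} shows that $\phi$ is the solution with $\Phi(a+)=e_3$ if $a$ is finite, and the solution equal to $1$ near $-\infty$ otherwise. We call this the \emph{standard normalization}. With it, $\phi$ is entire in $z$ of order at most $1/3$, so $W$ and $Z$ are meromorphic. In the first case they are the Weyl functions of \cite{LS05}. In the second case, $W/Z$ and $1/Z$ are those of \cite{KLS}, with $b$ as the point of reference. By \eqref{eq:J},
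\begin{equation}\label{eq:WZ}
 Z(z)+Z(-z)=W(z)W(-z).
\end{equation}

We also need the null solution $\psi$ with $\Psi(b)=e_3$. For imaginary $z$, convexity gives $\re(\psi'/\psi)\le-2/(b-x)$. Using both null conditions, we find
\begin{equation}\label{eq:transversal}
 \left|\frac{\phi(b)}{\phi(x)\psi(x)}\right|\ge
 \re\frac{[\Phi,\Psi]}{\phi\overline\psi}
 =\frac12\left|\frac{\phi'}{\phi}-\frac{\psi'}{\psi}\right|^2\ge\frac{2}{(b-x)^2}.
\end{equation}

\begin{lemma}\label{lem:markov}
Let $z=i\tau$ and $a<x-\ell<x\le b$. If $|\tau|\,\ell^2\,|m|((x-\ell,x])\le1$, then $\ell|p(x)|+\ell^2|q(x)|\le C$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
On $[x-\ell,x]$ we have $|\phi|\le|\phi(x)|$. So $\phi$ differs there from its quadratic Taylor polynomial at $x$ by at most $|\phi(x)|/2$, and this polynomial is bounded by $3|\phi(x)|/2$. Now use the equivalence of norms on the space of quadratic polynomials.
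\end{proof}

Taking $\ell$ to be a multiple of $|\tau|^{-1/2}$, we get
\begin{equation}\label{eq:poly}
 |p|+|q|=O(1+|\tau|)\ \text{ locally uniformly in $x$},\qquad |W(i\tau)|+|Z(i\tau)|=o(|\tau|).
\end{equation}
The second statement uses that $m$ has no mass at $b$. By reflection, the first also holds for $\psi'/\psi$ and $\psi''/\psi$ on $(a,b)$.

Let $\kappa_1(\zeta),\kappa_2(\zeta),\kappa_3(\zeta)$ be the cube roots of $-\zeta$, ordered so that their real parts satisfy $\gamma_1\ge\gamma_2\ge\gamma_3$. The inequalities are strict for nonreal $\zeta$. The function $\gamma_1$ is harmonic in $\Omega=\C\setminus[0,\infty)$, where it exceeds $\gamma_2$, and
\[
 \gamma_3(\zeta)=-\gamma_1(-\zeta),\qquad \gamma_1(i\tau)=\tfrac{\sqrt3}{2}|\tau|^{1/3},\qquad\gamma_2(i\tau)=0 .
\]
The rescaling in the next proof is a familiar device for second order equations; see for instance \cite{Be}.

\begin{lemma}\label{lem:local}
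For every $\varepsilon>0$ there is an $R$ with the following property. Let $\tau,\varrho$ be real and nonzero, let $z=i\tau$ and $k=|\tau\varrho|^{1/3}$, and suppose that
\begin{equation}\label{eq:flat}
 I=[x-R/k,\,x+R/k]\subset(a,b),\qquad |m-\varrho\,dt|(I)\le\frac{|\varrho|}{Rk}.
\end{equation}
Then $|p(x)-\kappa|\le\varepsilon k$ and $|q(x)-\kappa^2|\le\varepsilon k^2$, where $\kappa=\kappa_1(i\tau\varrho)$. The same holds for $\psi$, with $\kappa_3$ in place of $\kappa_1$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $R\to\infty$ and a fixed sign $\sigma$ of $\tau\varrho$. Normalize the functions $s\mapsto\phi(x+s/k)$ so that their Cauchy data at $s=0$ are unit vectors. They solve cubic string equations with spectral parameter $i\sigma$, and the measures tend to Lebesgue measure in total variation on bounded intervals. By Gronwall's inequality, a subsequence converges locally uniformly, with two derivatives, to a nontrivial null solution
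\[
 f(s)=c_1e^{\kappa_1s}+c_2e^{\kappa_2s}+c_3e^{\kappa_3s},\qquad\kappa_j=\kappa_j(i\sigma),
\]
with $|f|$ nondecreasing on $\R$. Boundedness at $-\infty$ forces $c_3=0$. Since $\kappa_2=\pm i$, the null condition in the limit $s\to-\infty$ reads $-3|c_2|^2=0$. So $f=c_1e^{\kappa_1s}$, a contradiction. The proof for $\psi$ is symmetric.
\end{proof}

\begin{theorem}\label{thm:asymp}
For $a<x<b$,
\[
 \lim_{\tau\to\infty}\tau^{-1/3}\log\left|\frac{\phi(b,i\tau)}{\phi(x,i\tau)}\right|=\frac{\sqrt3}{2}X(x).
\]
For a regular string with the standard normalization, $\tau^{-1/3}\log|\phi(b,i\tau)|\to\frac{\sqrt3}{2}X(a)$.
\end{theorem}

\begin{proof}
The logarithm equals $\int_x^b\re p(t)\,dt$. Almost every $t$ is a Lebesgue point of $m$, meaning that $|m-\rho(t)\,ds|([t-\ell,t+\ell])=o(\ell)$. At such a point,
\[
 \tau^{-1/3}\re p(t)\to\tfrac{\sqrt3}{2}|\rho(t)|^{1/3}.
\]
This follows from Lemma~\ref{lem:local} if $\rho(t)\ne0$. If $\rho(t)=0$, it follows from Lemma~\ref{lem:markov} with $\ell=R\tau^{-1/3}$ and $R$ arbitrarily large.

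Fix $0<\delta<x-a$ and let $M(t)=\sup_{\ell<\delta}|m|((t-\ell,t])/\ell$. Lemma~\ref{lem:markov} with $\ell=(\tau(1+M(t)))^{-1/3}$ gives $\tau^{-1/3}|p(t)|\le C(1+M(t))^{1/3}$ for all large $\tau$. By the weak type inequality of Hardy and Littlewood, this bound is integrable on $(x,b)$. So dominated convergence applies.

The last claim is immediate if $a=-\infty$. If $a$ is finite, then $(x-a)^2/2\le|\phi(x,i\tau)|\le\|S(x,a;i\tau)\|$, the first inequality by convexity. Use \eqref{eq:growth} and let $x\to a$.
\end{proof}

We need a similar statement on short intervals, and for complex $z$.

\begin{definition}
A compact set $E\subset(a,b)$ is \emph{uniform} if $|\rho|$ and $1/|\rho|$ are bounded on $E$, and $|m-\rho(x)\,dt|([x-\ell,x+\ell])=o(\ell)$ as $\ell\to0$, uniformly for $x\in E$.
\end{definition}

By the theorems of Lebesgue and Egorov, almost every $x$ with $\rho(x)\ne0$ belongs to a uniform set and is a density point of that set.

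\begin{lemma}\label{lem:short}
Let $E$ be uniform, and let $x_n\in E$ be points at which $\rho$ has a fixed sign $\sigma$. Suppose that
\begin{equation}\label{eq:scales}
 r_n\to\infty,\qquad h_n/\log r_n\to\infty,\qquad h_nr_n^{-1/3}\to0 .
\end{equation}
Put $x_n(s)=x_n+s\,h_n|r_n\rho(x_n)|^{-1/3}$ and $S_n(s,s';\zeta)=S(x_n(s),x_n(s');r_n\zeta)$. Then the following hold for fixed $s>s'$.
\begin{enumerate}
\item[(i)] $h_n^{-1}\log\|S_n(s,s';\zeta)\|\le(s-s')\gamma_1(\sigma\zeta)+o(1)(1+|\zeta|^{1/3})$, uniformly in $\zeta\in\C$.
\item[(ii)] $h_n^{-1}\log|\phi(x_n(s),ir_n\tau)/\phi(x_n(s'),ir_n\tau)|\to(s-s')\gamma_1(i\tau)$ for each real $\tau\ne0$.
\item[(iii)] $h_n^{-1}\log\|S_n(s,s';\zeta)\|\to(s-s')\gamma_1(\sigma\zeta)$ in $L^1_{\rm loc}(\C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\varrho=\rho(x_n)$, $I=[x_n(s'),x_n(s)]$, $z=r_n\zeta$ and $k=|z\varrho|^{1/3}$. Then $k|I|=(s-s')h_n|\zeta|^{1/3}$. For $|z|\le1$, statement (i) follows from \eqref{eq:growth}, so let $|z|>1$. The equation for $D_k^{-1}\Phi$ has coefficient
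\[
 k\Bigl(N-\frac{z\varrho}{|z\varrho|}F\Bigr)dx-zk^{-2}F\,(dm-\varrho\,dx).
\]
The matrix in the first bracket is unitary, hence normal, and the first term has eigenvalues $\kappa_j(z\varrho)$. The second term has total variation $k\cdot o(|I|)$ on $I$. Gronwall's inequality therefore gives
\[
 \log\|D_k^{-1}S_nD_k\|\le|I|\gamma_1(z\varrho)+k\cdot o(|I|).
\]
Removing $D_k$ costs $O(\log r_n+\log(2+|\zeta|))$, and (i) follows.

Now let $\zeta=i\tau$, and fix $\varepsilon$ and $R$ as in Lemma~\ref{lem:local}. Since $k|I|\to\infty$, Fubini's theorem gives
\[
 \int_I|m-\varrho\,dt|([x-R/k,x+R/k])\,dx=o(|I|/k).
\]
So \eqref{eq:flat} holds for all $x\in I$ outside a set of measure $o(|I|)$. As $\re p\ge0$ everywhere, the lower limit in (ii) is at least $(s-s')\gamma_1(i\tau)$. On the other hand, the quotient in (ii) is $O(r_n)\|S_n\|$ by \eqref{eq:poly}. Together with (i), this proves (ii) and shows that the convergence in (iii) holds pointwise at $\zeta=i\tau$.

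By Theorem~\ref{thm:A1}, every subsequential $L^1_{\rm loc}$ limit in (iii) is subharmonic, is at most $(s-s')\gamma_1(\sigma\zeta)$, and attains this bound at $\zeta=i$. The bound is harmonic in $\sigma\Omega$, so the maximum principle gives equality.
\end{proof}

\section{The inverse spectral problem}\label{sec:inverse}

Throughout this section $m$ and $\tilde m$ are strings on $(a,b)$ with the same Weyl functions, and a tilde marks objects that belong to $\tilde m$. We normalize so that $\Phi(b,z)=\tilde\Phi(b,z)$ for imaginary $z$. As in the method of spectral mappings \cite{Yu}, we compare the strings through the entire matrix
\[
 T(x,y;z)=S(x,b;z)\,\tilde S(b,y;z).
\]
It has determinant $1$ and satisfies \eqref{eq:J}. For imaginary $z$ it maps $\tilde\Phi(y)$ to $\Phi(x)$ and $\tilde\Psi(y)$ to $\Psi(x)$. Put
\[
 g(x,y;\tau)=\log\left|\frac{\phi(x,i\tau)}{\tilde\phi(y,i\tau)}\right|,\qquad
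 h(x,y;r)=\log\max_{|z|=r}\|T(x,y;z)\| .
\]
The function $g$ is even in $\tau$, by complex conjugation. Its sign tells which of the points $x$ and $y$ lies further along its string, as measured at frequency $\tau$. By Theorem~\ref{thm:asymp},
\begin{equation}\label{eq:gasymp}
 \tau^{-1/3}g(x,y;\tau)\to\tfrac{\sqrt3}{2}\bigl(\tilde X(y)-X(x)\bigr),\qquad\tau\to\infty .
\end{equation}
When $X(x)=\tilde X(y)$ this gives only $g=o(\tau^{1/3})$, and the whole difficulty is to improve it to $g=O(\log\tau)$. We do so by showing that $g$ cannot change sign once $T$ has become large.

\begin{lemma}\label{lem:axis}
Locally uniformly for $x,y\in(a,b)$,
\[
 \log\|T(x,y;i\tau)\|=|g(x,y;\tau)|+O(\log(2+|\tau|)).
\]
\end{lemma}

\begin{proof}
Let $\xi=\Phi(x)/\phi(x)$, $\eta=\Psi(x)/\psi(x)$ and $\chi=J\,\overline{\xi\times\eta}\,/\,|[\xi,\eta]|$. The vectors $\xi$ and $\eta$ are null, $\chi$ is orthogonal to both, and $[\chi,\chi]=-1$ by Lagrange's identity. By \eqref{eq:transversal}, $|[\xi,\eta]|$ is bounded below. By \eqref{eq:poly}, the matrix $U=(\xi,\chi,\eta)$ is polynomially bounded in $\tau$. So is $U^{-1}=(U^*JU)^{-1}U^*J$, since $U^*JU$ is antidiagonal with entries of modulus $1$ or $|[\xi,\eta]|$. Define $\tilde U$ in the same way. As $T$ preserves the form,
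\begin{equation}\label{eq:diag}
 T=U\diag(\mu_1,\mu_2,\mu_3)\,\tilde U^{-1},\qquad
 |\mu_1|=e^g,\quad|\mu_2|=1,\quad|\mu_3|=e^{-g}\left|\frac{[\tilde\xi,\tilde\eta]}{[\xi,\eta]}\right| ,
\end{equation}
and the claim follows.
\end{proof}

For given $x$ and $y$, call $r$ a \emph{peak} if $h(x,y;2^jr)\le2^{j/2}h(x,y;r)$ for all integers $j\ge0$. This is a variant of the P\'olya peaks of value distribution theory, and the passage to subharmonic limits below is in the spirit of Azarin's limit sets \cite{Az}. The next proposition is the core of the paper. It says that at a peak, $T$ grows like the transition matrix of a homogeneous string, traversed forwards or backwards.

\begin{proposition}\label{prop:rigid}
Let $E$ and $\tilde E$ be uniform sets for $m$ and $\tilde m$. Let $x_n\in E$ and $y_n\in\tilde E$, let $r_n$ be a peak for $(x_n,y_n)$, and suppose that \eqref{eq:scales} holds with $h_n=h(x_n,y_n;r_n)$. Then there are a subsequence and a sign $c=\pm1$ such that, for every $\theta>0$,
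\[
 h_n^{-1}h(x_n,y_n;\theta r_n)\to\theta^{1/3},\qquad
 h_n^{-1}g(x_n,y_n;\theta r_n)\to c\,\tfrac{\sqrt3}{2}\theta^{1/3}.
\]
\end{proposition}

\begin{proof}
We may assume that the signs $\sigma$ of $\rho(x_n)$ and $\tilde\sigma$ of $\tilde\rho(y_n)$ are fixed. Define $x_n(s)$, $S_n$ and likewise $y_n(t)$, $\tilde S_n$ as in Lemma~\ref{lem:short}, and put
\[
 T_n(s,t;\zeta)=T(x_n(s),y_n(t);r_n\zeta),\qquad V^n_{s,t}(\zeta)=h_n^{-1}\log\|T_n(s,t;\zeta)\| .
\]
Then $T_n(s,t)=S_n(s,s')\,T_n(s',t')\,\tilde S_n(t',t)$. The functions $V^n_{s,t}$ are subharmonic and nonnegative.

\emph{Step 1: a bound that does not depend on $s$.}
Since $r_n$ is a peak, $V^n_{0,0}\le2(1+|\zeta|^{1/2})$. Lemma~\ref{lem:short}(i) then gives $V^n_{s,t}\le C_{s,t}(1+|\zeta|^{1/2})$. By Lemmas \ref{lem:axis} and~\ref{lem:short}(ii), for each real $\tau\ne0$,
\begin{equation}\label{eq:onaxis}
 V^n_{s,t}(i\tau)=\bigl|h_n^{-1}g(x_n,y_n;r_n\tau)+(s-t)\gamma_1(i\tau)\bigr|+o(1).
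\end{equation}
In particular $V^n_{s,s}(i\tau)=V^n_{0,0}(i\tau)+o(1)$. Theorem~\ref{thm:A2} and dominated convergence in the Poisson integral yield
\begin{equation}\label{eq:K}
 \limsup_{n\to\infty}V^n_{s,s}(\zeta)\le K(\zeta):=C(1+|\zeta|^{1/2}),
\end{equation}
where $C$ does not depend on $s$.

By Theorem~\ref{thm:A1} we can pass to a subsequence along which, for all rational $s$ and $t$, the functions $V^n_{s,t}$ converge in $L^1_{\rm loc}$ and almost everywhere to subharmonic functions $V_{s,t}$. We may also assume that the limits in Lemma~\ref{lem:short}(iii) hold almost everywhere, for both strings and all rational parameters. From
\[
 \tilde S_n(s,0)=T_n(s,s)^{-1}S_n(s,0)\,T_n(0,0)
\]
we get $s\gamma_1(\tilde\sigma\zeta)\le s\gamma_1(\sigma\zeta)+2K(\zeta)$ for all rational $s>0$. As $\gamma_1$ is not even, $\tilde\sigma=\sigma$. Changing the signs of $m$, $\tilde m$ and $z$ if necessary, we assume that $\sigma=1$.

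\emph{Step 2: the shape of the limit.}
Fix a nonreal $\zeta$ such that all these limits hold at both $\zeta$ and $-\zeta$, and write $\gamma=(\gamma_1,\gamma_2,\gamma_3)(\zeta)$. For a sequence of matrices, let $\ex$ denote the limit of the vector of logarithms of singular values divided by $h_n$, as in Appendix~\ref{app:lin}. The singular values of a matrix in $SL_3$ are determined by its norm and the norm of its inverse. By \eqref{eq:J}, therefore,
\[
 \ex S_n(s,s')=\ex\tilde S_n(s,s')=(s-s')\gamma\qquad(s>s'),
\]
and $\ex T_n(s,t)$ exists, with first entry $V_{s,t}(\zeta)$ and last entry $-V_{s,t}(-\zeta)$.

For positive integers $L$ put $u^{(L)}=\ex T_n(L,-L)-2L\gamma$. Since $T_n(L,-L)=T_n(L,L)\tilde S_n(L,-L)$, the entries of $u^{(L)}$ are bounded in modulus by $K(\zeta)$. For rational $s$, apply Lemma~\ref{lem:B} to
\[
 P=S_n(L,s),\quad Q=S_n(s,-L),\quad\tilde P=\tilde S_n(L,0),\quad\tilde Q=\tilde S_n(0,-L),\quad T=T_n(s,0).
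\]
Here $PT\tilde P^{-1}=T_n(L,L)$ and $Q^{-1}T\tilde Q=T_n(-L,-L)$, so \eqref{eq:K} provides the required bound independent of $L$. Also $PT\tilde Q=T_n(L,-L)$. The lemma says that for large $L$, the vector $\ex T_n(s,0)$ is a rearrangement of $u^{(L)}+s\gamma$. Let $u=(u_1,u_2,u_3)$ be a limit point of $u^{(L)}$ as $L\to\infty$. Then $\sum u_j=0$, $|u_j|\le K(\zeta)$, and for all rational $s$
\begin{equation}\label{eq:max}
 V_{s,0}(\zeta)=\max_j\,(u_j+s\gamma_j)(\zeta),\qquad
 V_{s,0}(-\zeta)=\max_j\,(-u_j-s\gamma_j)(\zeta).
\end{equation}
This holds for almost every $\zeta$.

\emph{Step 3: the functions $u_j$.}
On a compact subset of $\Omega$, equation \eqref{eq:max} gives, for large $s$ and almost everywhere,
\[
 u_1(\zeta)=V_{s,0}(\zeta)-s\gamma_1(\zeta),\qquad -u_1(\zeta)=V_{-s,0}(-\zeta)-s\gamma_1(\zeta).
\]
Both right-hand sides are subharmonic. So, after a change on a null set, $u_1$ is harmonic in $\Omega$. Equation \eqref{eq:max} also gives $u_3(\zeta)=-u_1(-\zeta)$. Since $T$ is real for real $z$, we have $u_j(\bar\zeta)=u_j(\zeta)$.

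Consider a small disc centred on the positive real axis. There $u_3$ and $\gamma_3$ are harmonic and $\gamma_2-\gamma_3$ is bounded below by a positive number. Put $d=u_1-u_2$ and $\omega=\gamma_1-\gamma_2$. For large $s>0$, the index $j=3$ does not contribute to the maxima, and \eqref{eq:max} becomes
\[
 |d+s\omega|=2V_{s,0}(\zeta)+u_3+s\gamma_3,\qquad
 |d-s\omega|=2V_{-s,0}(-\zeta)-u_3+s\gamma_3 .
\]
Hence $|d\pm s\omega|$ are subharmonic in the disc, in the sense of distributions. The function $d$ is bounded and harmonic in each half of the disc. So it has a nontangential limit $d_0$ at almost every point $\lambda$ of the diameter, the same from both sides. Moreover $\omega(\lambda+w)=\alpha|\im w|+O(|w|^2)$ with $\alpha>0$. Substitute $\zeta=\lambda+w/s$ and let $s\to\infty$. By bounded convergence, both functions
\[
 w\mapsto\bigl|\,d_0\pm\alpha|\im w|\,\bigr|
\]
are subharmonic. If $d_0\ne0$, one of them has a concave ridge along the real axis. Thus $d_0=0$. By Theorem~\ref{thm:A3}, the function equal to $d$ in one half of the disc and to $-d$ in the other is harmonic across the diameter.

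Now define a function $v$ of $k\in\C$ by $v(\kappa_j(\zeta))=u_j(\zeta)$. It is odd and invariant under conjugation, and it is harmonic off the four rays $\arg k=\pm\pi/3,\pm2\pi/3$. In the local coordinate $\zeta=-k^3$, it equals $(-u_3+d)/2$ on one side of the ray $\arg k=\pi/3$ and $(-u_3-d)/2$ on the other. So it is harmonic across this ray, and by symmetry across the other three. Since $|v(k)|\le C(1+|k|^{3/2})$, the singularity at $k=0$ is removable, and $v$ is affine by Liouville's theorem. The symmetries leave only $v=c\re k$ with $c\in\R$. This means that
\[
 V_{s,0}=\max_j\,(c+s)\gamma_j\qquad\text{for all rational }s .
\]

\emph{Step 4: conclusion.}
By Theorem~\ref{thm:A1}, $h_n^{-1}h(x_n,y_n;\theta r_n)$ tends to $\max_{|\zeta|\le\theta}V_{0,0}=|c|\theta^{1/3}$. The case $\theta=1$ shows that $c=\pm1$. Then $V_{-c,0}=0$, so $V^n_{-c,0}\to0$ at every point. Equation \eqref{eq:onaxis} with $s=-c$ and $t=0$ gives the limit of $g$.
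\end{proof}

\begin{corollary}\label{cor:sign}
Given uniform sets $E$ and $\tilde E$, there are positive constants $H$, $r_0$, $\delta$ with the following property. Let $x\in E$, $y\in\tilde E$ and $r_1\ge r_0$, and suppose that
\begin{equation}\label{eq:window}
 h(x,y;r_1)>H\log r_1,\qquad h(x,y;r)\le\delta r^{1/3}\quad\text{for all }r\ge r_1 .
\end{equation}
Then the numbers $g(x,y;2^jr_1)$, $j=0,1,2,\dots$, are nonzero and have the same sign.
\end{corollary}

\begin{proof}
We omit $x$ and $y$ from the notation. There are $H_0>0$, $r_0\ge e$ and $\delta>0$ such that every peak $r\ge r_0$ with $H_0\log r\le h(r)\le\delta r^{1/3}$ satisfies
\begin{equation}\label{eq:step}
 h(r)\le2^{1/2}h(r/2),\qquad g(r)\,g(r/2)>0 .
\end{equation}
Indeed, a sequence of counterexamples with $H_0,r_0\to\infty$ and $\delta\to0$ would contradict Proposition~\ref{prop:rigid}, because $2^{1/3}<2^{1/2}$. The first inequality in \eqref{eq:step} shows that $r/2$ is again a peak.

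Let $H=H_0+\sup_{E\times\tilde E}h(1)$. As $h$ is convex in $\log r$, condition \eqref{eq:window} implies $h(r)\ge H_0\log r$ for all $r\ge r_1$. The positive sequence $2^{-j/2}h(2^jr_1)$ tends to zero, so $2^jr_1$ is a peak for arbitrarily large $j$. Start from such a $j$ and apply \eqref{eq:step} repeatedly, down to $j=1$.
\end{proof}

\begin{proposition}\label{prop:cut}
For almost every $x$ such that $\rho(x)\ne0$ and $X(x)<\tilde X(a)$, we have $S(b,x;z)=\tilde S(b,x;z)$ for all $z$.
\end{proposition}

\begin{proof}
The map $X$ carries the measure $|\rho|^{1/3}dx$ to Lebesgue measure on $(0,X(a))$, and similarly for $\tilde X$. Hence almost every $x$ in question belongs to a uniform set $E$ and satisfies $X(x)=\tilde X(y_0)$, where $y_0$ is a density point of a uniform set $\tilde E$ and $y_0\in\tilde E$. Fix such $x$ and $y_0$. Note that $\tilde X(y)-\tilde X(y_0)$ has the sign of $y_0-y$ for $y\neq y_0$, and that $\tilde m$ has no point mass at $y_0$.

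\emph{The matrix $T(x,y_0;z)$ is a polynomial in $z$.}
By \eqref{eq:gasymp}, Lemma~\ref{lem:axis} and Theorem~\ref{thm:A2}, we have $h(x,y_0;r)=o(r^{1/3})$. Let $H$, $r_0$, $\delta$ be as in Corollary~\ref{cor:sign}. We have $T(x,y)=T(x,y_0)\tilde S(y_0,y)$. So by \eqref{eq:growth} there are $r_2\ge r_0$ and a neighbourhood of $y_0$ such that $h(x,y;r)\le\delta r^{1/3}$ for all $r\ge r_2$ and all $y$ in the neighbourhood.

If $T(x,y_0)$ is not a polynomial, we can choose $r_1\ge r_2$ with $h(x,y_0;r_1)>H\log r_1$. Then $g(x,y_0;r_1)\ne0$ by Corollary~\ref{cor:sign}. By continuity, for all $y\in\tilde E$ close to $y_0$, condition \eqref{eq:window} holds and $g(x,y;r_1)$ has the same sign as $g(x,y_0;r_1)$. The corollary says that $g(x,y;2^jr_1)$ has this sign for all $j$. But there are such $y$ on both sides of $y_0$, and by \eqref{eq:gasymp} the two sides give opposite signs for large $j$. This is a contradiction.

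\emph{The polynomial is the identity.}
Let $z=i\tau$ with $\tau\to+\infty$, let $k=\tau^{1/3}$, and put $T^\circ=D_k^{-1}T(x,y_0)D_k$. This matrix also preserves the form, because $D_kJD_k=k^2J$. By Lemma~\ref{lem:local}, the vectors $D_k^{-1}\xi$ and $D_k^{-1}\eta$ converge to the independent null vectors $(1,\kappa_j,\kappa_j^2)^t$, $j=1,3$, where $\kappa_j=\kappa_j(i\rho(x))\ne0$. The same holds for $\tilde m$ at $y_0$. Using these rescaled vectors in the proof of Lemma~\ref{lem:axis}, we obtain \eqref{eq:diag} for $T^\circ$, with $U$ and $\tilde U$ converging to invertible matrices.

Suppose that $|g|\to\infty$ along some sequence. Along a subsequence, $T^\circ/\|T^\circ\|$ then tends to a matrix of rank one whose columns are multiples of $(1,\kappa,\kappa^2)^t$, with $\kappa\neq0$. So for some column $l$, the quotient $|T_{2l}/T_{1l}|$ is comparable to $\tau^{1/3}$ along the subsequence. This is impossible for a rational function. Hence $g$ and $T^\circ$ remain bounded, that is, $T_{jl}=O(\tau^{(j-l)/3})$. The polynomial $T$ is therefore constant and lower triangular. Its value at $z=0$ is $e^{(x-y_0)N}$, so $y_0=x$ and $T=I$.
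\end{proof}

It remains to deal with the intervals on which $\rho$ vanishes. The second half of the next proof is the usual removal of point masses one at a time, as in \cite{LS05,KLS}.

\begin{lemma}\label{lem:finite}
If $m$ has finite support, then $\tilde m=m$.
\end{lemma}

\begin{proof}
Let $m=\sum_{j=1}^nm_j\delta_{x_j}$ with $x_1<\dots<x_n$ and $m_j\ne0$. In the standard normalization, $\Phi(b,z)$ is a polynomial of degree $n$. For all $z\in\C$, let $\tilde\phi$ be the solution for $\tilde m$ with these Cauchy data at $b$. For imaginary $z$ it is the Weyl solution, so $0<|\tilde\phi(y,i\tau)|\le|\phi(b,i\tau)|$. By Theorem~\ref{thm:A2}, $\tilde\phi(y,\cdot)$ is a nonzero polynomial for each $y$.

Suppose that the support of $\tilde m$ has more than $n$ points. Choose $a<y_0<\dots<y_{n+1}=b$ so that every interval $(y_{j-1},y_j)$ meets it. Let $f_j(z)$ be the value at $y_{j-1}$ of the solution for $\tilde m$ with Cauchy data $e_3$ at $y_j$. If $f_j$ were constant, it would equal $f_j(0)=(y_j-y_{j-1})^2/2$. The convex function of Lemma~\ref{lem:convex} would then agree at $y_{j-1}$ with its one-sided tangent at $y_j$. It would be affine in between, and $\tilde m$ would vanish there. So $f_j$ is nonconstant, and being of order less than $1$ it has a zero.

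Inequality \eqref{eq:transversal}, with $y_j$ in place of $b$, gives $|\tilde\phi(y_{j-1})f_j|\le C|\tilde\phi(y_j)|$ on the imaginary axis. Thus $f_1\cdots f_{n+1}=O(|\tau|^n)$ there, and this product is a nonzero polynomial of degree at most $n$. But it has at least $n+1$ zeros, counted with multiplicity. Hence $\tilde m$ has finite support too.

In the standard normalization, $\Phi(b,z)$ and $\tilde\Phi(b,z)$ are now proportional polynomial vectors without zeros that agree at $z=0$. So they are equal, and it suffices to recover $m$ from $\Phi(b,z)$. If this vector is constant, then $m=0$. Otherwise, by induction, $\phi(x_n)$ has degree exactly $n-1$, while $\phi'(x_n)$ and $\phi''(x_n-)$ have degree at most $n-1$. The leading coefficient of $\Phi(b,z)$ is therefore a multiple of $((b-x_n)^2/2,\,b-x_n,\,1)^t$. This determines $x_n$, hence $\Phi(x_n)$, and hence
\[
 m_n=-\lim_{z\to\infty}\frac{\phi''(x_n,z)}{z\,\phi(x_n,z)} .
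\]
We then know $\Phi(x_n-)$ and can repeat the argument.
\end{proof}

\begin{definition}
Let $\Sigma$ be the support in $(a,b)$ of the measure $\rho\,dx$. The components of $(a,b)\setminus\Sigma$ are called \emph{gaps}. The string $m$ belongs to the class $\cG$ if each gap contains only finitely many points of the support of $m$.
\end{definition}

The class $\cG$ contains every string given by a real function $\rho$, and every such string with finitely many point masses of either sign added. It also contains every string with $\Sigma=(a,b)$, whatever its singular part. We are now ready for the main theorem.

\begin{theorem}\label{thm:main}
Let $m$ and $\tilde m$ be strings on $(a,b)$ with the same Weyl functions.
\begin{enumerate}
\item[(i)] If both belong to $\cG$, in particular if both are absolutely continuous, then $m=\tilde m$.
\item[(ii)] If both are regular, then $\rho=\tilde\rho$ almost everywhere. If moreover one of them belongs to $\cG$, then $m=\tilde m$.
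\end{enumerate}
\end{theorem}

\begin{proof}
In case (ii), use the standard normalization. The entire vectors $\Phi(b,z)$ and $\tilde\Phi(b,z)$ are proportional, have no zeros, are of order at most $1/3$, and agree at $z=0$. By Hadamard's theorem they are equal, so $X(a)=\tilde X(a)$ by Theorem~\ref{thm:asymp}. In case (i), we may assume by symmetry that $X(a)\le\tilde X(a)$.

In either case, Proposition~\ref{prop:cut} shows that the set
\[
 \Gamma=\{x\in\Sigma:\ S(b,x;z)=\tilde S(b,x;z)\text{ for all }z\}
\]
contains almost every $x$ with $\rho(x)\ne0$. In particular it is dense in $\Sigma$. The coefficient of $z$ in the $(3,1)$ entry of $S(b,x;z)$ is $-m((x,b))$. Hence the right-continuous function $\Theta(x)=(m-\tilde m)((x,b))$ vanishes on $\Gamma$. Its derivative $\tilde\rho-\rho$ then vanishes almost everywhere on $\Gamma$. In case (ii) we can interchange the two strings, and so $\rho=\tilde\rho$ almost everywhere.

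Now assume that $m\in\cG$, and let $(\alpha,\beta)$ be a gap. Either $\beta=b$, or $\beta$ is a limit from the right of points of $\Gamma$. So $S(b,\beta)=\tilde S(b,\beta)$. There are two possibilities for $\alpha$.

If $\alpha>a$, then $\alpha$ is a limit from the left of points of $\Gamma$, and hence $S(\beta,\alpha-)=\tilde S(\beta,\alpha-)$. The restrictions of $m$ and $\tilde m$ to $[\alpha,\beta]$, regarded as strings on $(-\infty,b)$, then have the same Weyl functions.

If $\alpha=a$, we use instead that $\Phi(\beta)=\tilde\Phi(\beta)$. Continued beyond $\beta$ as quadratic polynomials, $\phi$ and $\tilde\phi$ are by convexity the Weyl solutions for the restrictions of $m$ and $\tilde m$ to $(a,\beta]$. So these restrictions, regarded as strings on $(a,b)$, have the same Weyl functions.

In both cases the restriction of $m$ has finite support, so the restrictions are equal by Lemma~\ref{lem:finite}. As $\Theta(\beta)=0$, it follows that $\Theta$ vanishes in the gap. Thus $\Theta$ vanishes on a dense subset of $(a,b)$, and $m=\tilde m$.
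\end{proof}

For regular strings the Weyl functions can be replaced by discrete data. The Dirichlet-like eigenvalues are the zeros of $\phi(b,\cdot)$, which we count with multiplicity.

\begin{corollary}\label{cor:data}
Let $a$ be finite and let $m\in\cG$ be regular. Then each of the following sets of data determines $m$ among all regular strings on $(a,b)$:
\begin{enumerate}
\item[(i)] the poles of $W$ and $Z$, with their principal parts;
\item[(ii)] the eigenvalues and the principal parts of $W$, if no two eigenvalues add up to zero;
\item[(iii)] the zeros of $\phi(b,\cdot)$ and of $\phi'(b,\cdot)$, under the same condition.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\tilde m$ be a regular string with the same data. In case (i), the differences $W-\tilde W$ and $Z-\tilde Z$ are entire. Being quotients of entire functions of order at most $1/3$, they have order at most $1/3$. By \eqref{eq:poly} and Theorem~\ref{thm:A2} they are constant, and they vanish at $z=0$. So Theorem~\ref{thm:main}(ii) applies.

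In case (ii) the same argument gives $W=\tilde W$, and in case (iii) this follows from Hadamard's theorem. By \eqref{eq:WZ}, the function $Z-\tilde Z$ is then odd. Its poles are eigenvalues and come in pairs $\pm\lambda$, so there are none. We are back in case (i).
\end{proof}

Combining this with \eqref{eq:ABC} and \eqref{eq:evol}, we obtain the answer to the question raised in Section~\ref{sec:DP}.

\begin{corollary}\label{cor:DP}
A real integrable momentum $m$ with compact support is determined by $\cA$, $\cB$, $\cC$ among all compactly supported real measures on $\R$. If the zeros $\lambda_j$ of $\cA$ are simple and free of anti-resonances, it is determined by the numbers $\lambda_j$ and $\cB(\lambda_j)$. In that case, for a smooth solution of the DP equation, $m(\cdot,t)$ is the unique such measure with data $\lambda_j$ and $\cB(\lambda_j;0)e^{t/\lambda_j}$, for as long as the solution stays smooth.
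\end{corollary}

\begin{remark}
The assumption that $m$ is real cannot be dropped. The function $f(x)=(x-\sqrt{x^2-1})^6$ is holomorphic outside $[-1,1]$ and is $O(x^{-6})$ at infinity. The substitution $\phi(x)=x^2\varphi(1/x)$ shows that infinity is a regular point of $-\phi'''=zf\phi$. So all solutions are single-valued outside the slit. Hence the two boundary values $m=e^{\pm6i\arccos x}$ of $f$ have the same transition matrix from $-1$ to $1$.
\end{remark}

\begin{remark}
For regular strings, the proof of Theorem~\ref{thm:main} reduces the remaining uniqueness question to the gaps, that is, to purely singular measures with infinite support. Lemma~\ref{lem:short} has no evident counterpart for them, and we leave this case open.
\end{remark}

\appendix
\section{Some facts about subharmonic functions}\label{app:sub}

If $T$ is an entire matrix function, then $\log\|T\|$ is subharmonic. Its maximum $h(r)$ on $|z|=r$ is nondecreasing and convex in $\log r$, and $h(r)/\log r\to\infty$ unless $T$ is a polynomial. The first theorem below follows from \cite[Theorem 4.1.9]{Ho}. For the other two, see \cite{Le} and \cite{Ga} respectively.

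\begin{theorem}\label{thm:A1}
A locally uniformly bounded sequence of subharmonic functions $V_n$ on $\C$ has a subsequence that converges in $L^1_{\rm loc}$ and almost everywhere to a subharmonic function $V$. Along it, $\limsup V_n(\zeta)\le V(\zeta)$ at every point. If $V$ is continuous, then $\max_{|\zeta|\le\theta}V_n\to\max_{|\zeta|\le\theta}V$ for every $\theta>0$.
\end{theorem}

\begin{theorem}[Phragm\'en--Lindel\"of]\label{thm:A2}
Let $V\ge0$ be continuous and subharmonic on $\C$, with $V(\zeta)=O(|\zeta|^\alpha)$ at infinity for some $\alpha<1$. In each of the half-planes $\pm\re\zeta>0$, the function $V$ is at most the Poisson integral of its values on the imaginary axis. An entire function of order less than $1$ that is $O(|\tau|^n)$ at $i\tau$ as $\tau\to\pm\infty$ is a polynomial of degree at most $n$.
\end{theorem}

In applying this theorem we use that the Poisson integral of $|\tau|^\alpha$, $0\le\alpha<1$, is at most $|\zeta|^\alpha/\cos(\pi\alpha/2)$.

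\begin{theorem}[Fatou, Schwarz]\label{thm:A3}
A bounded harmonic function in a half-disc has nontangential limits almost everywhere on the diameter. If these limits vanish, its odd reflection is harmonic in the whole disc.
\end{theorem}

\section{A lemma on singular values}\label{app:lin}

Fix a sequence $h_n\to\infty$. For a sequence $A=(A_n)$ of invertible $3\times3$ matrices with singular values $s_1\ge s_2\ge s_3$, let
\[
 \ex A=\lim_{n\to\infty}h_n^{-1}(\log s_1,\log s_2,\log s_3)
\]
if the limit exists. Call $A$ \emph{tame} if $\ex A=0$. Multiplication by a tame sequence, on either side, does not change $\ex$. The proof below uses the alignment of singular vectors, an idea familiar from the avalanche principle \cite{GS}.

\begin{lemma}\label{lem:B}
Let $\gamma\in\R^3$ with $\gamma_1>\gamma_2>\gamma_3$, let $s\in\R$, and let $K>0$. The following holds for all $L$ larger than a number depending only on $\gamma$, $s$ and $K$. Suppose that
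\[
 \ex P=(L-s)\gamma,\quad\ex Q=(L+s)\gamma,\quad\ex\tilde P=\ex\tilde Q=L\gamma,\quad\ex PQ=\ex\tilde P\tilde Q=2L\gamma .
\]
Suppose also that $\ex T$, $\ex PT\tilde P^{-1}$ and $\ex Q^{-1}T\tilde Q$ exist and have entries in $[-K,K]$, and that $\ex PT\tilde Q$ exists. Then $\ex T$ is the decreasing rearrangement of $\ex PT\tilde Q-(2L-s)\gamma$.
\end{lemma}

\begin{proof}
Take singular value decompositions $P=O_1\Lambda O_2$ and $Q=O_3\Lambda'O_4$, and put $M=O_2O_3$. Do the same with tildes. The norm of $\Lambda M\Lambda'$ is $\exp h_n(2L\gamma_1+o(1))$, and for $L>|s|$ only the $(1,1)$ entry can be this large. So $\log|M_{11}|=o(h_n)$. The same argument for the inverse gives $\log|M_{33}|=o(h_n)$. As $M$ is unitary, its leading $2\times2$ minor has modulus $|M_{33}|$. Gaussian elimination therefore gives $M=M_-M_+$, where $M_-$ is lower triangular, $M_+$ is upper triangular, and both are tame. Likewise $\tilde M=\tilde M_-\tilde M_+$.

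Put $T_1=O_2T\tilde O_2^{-1}$ and $T_2=O_3^{-1}T\tilde O_3$. Up to unitary factors, $PT\tilde P^{-1}$ is $\Lambda T_1\tilde\Lambda^{-1}$, and $Q^{-1}T\tilde Q$ is $\Lambda'^{-1}T_2\tilde\Lambda'$. Hence the entries of $T_1$ above the diagonal, and those of $T_2$ below it, are at most
\[
 \exp h_n\bigl(K+|s|\max_j|\gamma_j|-L\min(\gamma_1-\gamma_2,\gamma_2-\gamma_3)+o(1)\bigr).
\]
Since $T_1\tilde M=MT_2=O_2T\tilde O_3$, we can define
\[
 Y=M_-^{-1}T_1\tilde M_-=M_+T_2\tilde M_+^{-1}.
\]
The first expression bounds the entries of $Y$ above the diagonal, and the second bounds those below it. For large $L$ they are all $O(e^{-(K+1)h_n})$. On the other hand, $\|Y^{\pm1}\|\le e^{(K+o(1))h_n}$, so the diagonal entries have modulus at least $e^{-(K+o(1))h_n}$. Gaussian elimination now gives $Y=Y_-\Delta Y_+$, where $\Delta$ is diagonal and the lower and upper triangular factors $Y_\pm$ tend to the identity. In particular $\ex T=\ex\Delta$.

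Up to unitary factors,
\[
 PT\tilde Q=\Lambda\,(M_-Y_-)\,\Delta\,(Y_+\tilde M_+)\,\tilde\Lambda' .
\]
The diagonal entries of $\Lambda$ and $\tilde\Lambda'$ are in decreasing order. So $\Lambda(M_-Y_-)\Lambda^{-1}$ and $\tilde\Lambda'^{-1}(Y_+\tilde M_+)\tilde\Lambda'$ are tame, and $\ex PT\tilde Q=\ex\Lambda\Delta\tilde\Lambda'$. For large $L$ the entries of this diagonal matrix decrease in modulus. Therefore $h_n^{-1}\log|\Delta_{jj}|$ tends to the $j$th entry of $\ex PT\tilde Q-(2L-s)\gamma$, which proves the lemma.
\end{proof}

\end{document}
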